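\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Construction and classification of quantum integrable chains
with space- and time-dependent couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Space-time dependent Casimir eigenvalues in a quantum Lax operator give transfer matrices that commute at equal times, but need not be conserved. For the cyclic Volterra realisation of Kundu's scheme we determine exactly when a nearest-neighbour $N$-state clock Hamiltonian conserves them. It must be a chiral Potts chain whose couplings solve the Ablowitz--Ladik mKdV lattice, with arbitrary initial data. Independently of any Lax operator, we show that one local invariant or zero-curvature partner of higher range forces the same equation on the chiral Potts couplings. For $N=3$ this classifies all driven, inhomogeneous chiral clock chains with nonvanishing couplings. We also obtain a local Hamiltonian for a lattice sine-Gordon model with an arbitrary mass at each site, and spin chains with moving impurities.
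\end{abstract}

\section{Introduction}

Defects, nonuniform media and external driving all lead to Hamiltonians whose coefficients depend on position and time. In classical theories integrability is known to survive for special coefficients. Examples are the NLS equation in a nonuniform medium \cite{CL}, the sine-Gordon model with a mass that factorises in light-cone coordinates \cite{K07}, and sigma models with running couplings \cite{HLT,KSWY}.

For quantum models Kundu \cite{K} proposed a general scheme, in which the Casimir operators in a Lax operator are given space-time dependent eigenvalues. The Yang--Baxter equation then makes the transfer matrices $\tau$ commute at each instant. For a driven system, however, an integral of motion has to satisfy
\begin{equation}\label{cons}
\cD\tau\equiv\partial_t\tau+i[H(t),\tau]=0 .
\end{equation}
This condition is not imposed in \cite{K}, and so the admissible time dependence is left undetermined.

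Later quantum constructions treat the dynamics itself. They cover Landau--Zener and Gaudin type Hamiltonians \cite{SYCPS}, field theories with linear dispersion \cite{P,Kat}, and circuits made of commuting layers \cite{WLZY}. The closest to our problem is the discrete-time sine-Gordon model at a root of unity. Bazhanov, Bobenko and Reshetikhin \cite{BBR} found that its central elements follow the classical dynamics, and Bazhanov \cite{B} identified its quantum part with an inhomogeneous chiral Potts lattice model. A general theory of such hybrid systems is given in \cite{LRS}. These works obtain admissible couplings from a chosen integrable structure. The methods that exclude all other couplings \cite{Sh,H} were developed for static Hamiltonians.

Here we obtain conditions that are both necessary and sufficient, for interacting nearest-neighbour chains with couplings depending on site and time. The basic model is the chiral Potts chain with an amplitude $J_j(t)$ and a chiral angle $\phi_j(t)$ on every site and bond. The conditions are
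\begin{equation}\label{AL}
J_j\cos\phi_j=\kappa(t)\ \text{ for all }j,\qquad
\dot\phi_j=N\,(J_{j-1}\sin\phi_{j-1}-J_{j+1}\sin\phi_{j+1}).
\end{equation}
Theorem \ref{t1} shows that (\ref{cons}) fixes the form of the Hamiltonian and is then equivalent to (\ref{AL}). Theorem \ref{t2} shows that (\ref{AL}) is also equivalent to a local criterion of integrability that does not refer to a Lax operator. Theorem \ref{t3} extends the construction to a lattice sine-Gordon model with arbitrary site-dependent masses. The mechanism behind the existence statements is that of \cite{BBR,B}, carried over to continuous time. To our knowledge the explicit driven Hamiltonians and both necessity statements are new.

\section{The generating scheme at roots of unity}

The scheme of \cite{K,K99} is built on the Lax operator
\begin{equation}\label{anc}
\cL(\xi)=\begin{pmatrix}
\xi c_1^+q^{S^3}+\xi^{-1}c_1^-q^{-S^3}&2\sin\alpha\,S^-\\
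2\sin\alpha\,S^+&\xi c_2^+q^{-S^3}+\xi^{-1}c_2^-q^{S^3}
\end{pmatrix},\qquad q=e^{i\alpha},
\end{equation}
where the $c_a^\pm$ are central. For $c_a^+=1$, $c_a^-=0$ the underlying algebra is $[S^3,S^\pm]=\pm S^\pm$, $[S^+,S^-]=0$. Its realisation by canonical operators, $[s_j,p_j]=i$, gives Volkov's operator \cite{V}
\begin{equation}\label{volk}
\cL_j(\xi)=\begin{pmatrix}\xi e^{i\alpha s_j}&\nu_je^{ip_j}\\
\nu_je^{-ip_j}&\xi e^{-i\alpha s_j}\end{pmatrix},\qquad \nu_j>0 .
\end{equation}
We take $j\in\mathbb Z_L$, with $L\ge10$ even. The operators (\ref{volk}) satisfy the Yang--Baxter relation with the six-vertex $R$-matrix, so the traces of $\cL_1(\xi)\cdots\cL_L(\xi)$ commute for different $\xi$ \cite{V,BBR,K99}.

Put $\ell_j=i\alpha(s_{j-1}+s_j)+i(p_j-p_{j-1})$ and $w_j=e^{\ell_j}$. Then
\begin{equation}\label{weyl}
w_jw_{j+1}=\omega\,w_{j+1}w_j,\qquad\omega=q^2,
\end{equation}
and all other pairs commute. Labelling the rows and columns of (\ref{volk}) by $1,0$, one finds that the trace equals $\xi^Le^{-i\alpha\sum s_j}\tau(1/\xi)$, where
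\begin{equation}\label{tau}
\tau(\zeta)=\sum_{\sigma\in\{0,1\}^L}W_\sigma\prod_{j\in\partial\sigma}(\zeta\nu_j),\qquad
W_\sigma=e^{\sum_j\sigma_j\ell_j},\qquad
\partial\sigma=\{j:\sigma_j\ne\sigma_{j+1}\}.
\end{equation}
Changing $\sigma_j$ from $0$ to $1$ multiplies $W_\sigma$ on the left by $q^{\sigma_{j-1}-\sigma_{j+1}}w_j$, so $\tau$ is a polynomial in the $w_j$. The operator $\sum s_j$ commutes with every $w_j$, and the ordered monomials in the $w_j$ are linearly independent. Hence $[\tau(\zeta),\tau(\zeta')]=0$ holds in every representation of (\ref{weyl}). We denote the coefficient of $\zeta^2$ by $\tau_1$. It is a sum over the proper arcs of the ring.

From now on $q^N=-1$ and $\omega$ is a primitive $N$th root of unity, with $N\ge3$; for example $\alpha=\pi/N$. The powers $w_j^N$ are then additional Casimir operators. On $L/2$ clock spins, with unitary $X_n,Z_n$ obeying $Z_nX_n=\omega X_nZ_n$ and $X_n^N=Z_n^N=1$, we choose the representation
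\begin{equation}\label{rep}
w_j=-e^{2i\phi_j/N}u_j,\qquad u_{2n-1}=X_n,\qquad u_{2n}=Z_n^{-1}Z_{n+1}.
\end{equation}
The real angles $\phi_j$ fix the eigenvalues of the new Casimirs, and they will carry the inhomogeneity. Since $\prod_nu_{2n}=1$, two monomials in the $u_j$ are proportional when their exponents (mod $N$) differ by a constant on the even sites. There are no other linear relations.

We now introduce the local operations from which the models are built. Write $\partial_j=\partial/\partial\phi_j$, $x_j=q^{-1}w_j$ and
\[
\Delta_rG(u)=G(u)-G(\omega^{-r}u).
\]
Note that $(-x_j)^N=-e^{2i\phi_j}$, and that $qw_j$ has the same spectrum as $x_j$. Let $\psi$ be a real function on this spectrum, depending smoothly on $\phi_j$. There are a unique Hermitian polynomial $G(u_j)$ without constant term and a unique real $\delta$ such that
\begin{equation}\label{split}
\Delta_1G(u_j)+\frac{2\delta}{N}=\psi(x_j).
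\end{equation}
Indeed, $2\delta$ is the sum of the $N$ values of $\psi$, and $G$ is obtained by dividing the coefficient of $u_j^n$ by $1-\omega^{-n}$ for $1\le n<N$. The mean value of $\psi$ cannot be produced by any $G$. This is the reason why the Casimirs will have to move. On operator functions $O$ of the angles, define a derivation and its exponential by
\begin{equation}\label{Drho}
\begin{gathered}
D_j[\psi]=i\ad G+\delta\,(\partial_{j+1}-\partial_{j-1}),\\
\rho_j[\psi]\,O=e^{iG}\,O(\dots,\phi_{j-1}-\delta,\phi_j,\phi_{j+1}+\delta,\dots)\,e^{-iG}.
\end{gathered}
\end{equation}
Operations at non-adjacent sites commute. By (\ref{weyl}) and (\ref{split}),
\begin{equation}\label{act}
D_j[\psi]\,w_{j\pm1}=\pm i\psi(q^{\mp1}w_j)\,w_{j\pm1},
\end{equation}
while $w_{j-1}w_{j+1}$ and all the other generators are annihilated.

The most important choice of $G$ is the chiral Potts density
\begin{equation}\label{h}
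h_j=J_j\sum_{n=1}^{N-1}\frac{e^{i(2n-N)\phi_j/N}}{\sin n\alpha}\,u_j^n,\qquad
\kappa_j=J_j\cos\phi_j,\quad a_j=J_j\sin\phi_j ,
\end{equation}
which is Hermitian for real $J_j$. Summing a geometric series gives
\begin{equation}\label{geo}
\Delta_1h_j=2iJ_je^{-i\phi_j}\sum_{n=1}^{N-1}(-x_j)^n,\qquad
(1+x_j)(\Delta_1h_j+2a_j)=2i\kappa_j(1-x_j).
\end{equation}
We set $D_j=i\ad h_j+Na_j(\partial_{j+1}-\partial_{j-1})$ and $E_j=\nu_j\,\partial/\partial\nu_j$. The density (\ref{h}) with $J_j=1/\cos\phi_j$ is denoted by $\hat h_j(\phi_j)$.

Part (i) of the following lemma is the intertwining relation of \cite{V,FV,BBR} in our notation. Part (ii) is its infinitesimal form.

\begin{lemma}
{\rm(i)} If $e^{i\psi(x)}=(\nu_{j-1}+\nu_jx)/(\nu_j+\nu_{j-1}x)$, then $\rho_j[\psi]$ interchanges $\nu_{j-1}$ and $\nu_j$ in $\tau$.

{\rm(ii)} At $\nu_{j-1}=\nu_j$ one has $D_j\tau=2\kappa_j(E_{j-1}-E_j)\tau$.

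Both statements hold already for the sum over $\sigma_j$ alone in (\ref{tau}).
\end{lemma}

\begin{proof}
If $\sigma_{j-1}=\sigma_{j+1}$, the sum over $\sigma_j$ is annihilated by every $D_j[\psi]$, and it contains $\nu_{j-1},\nu_j$ only through their product. For $(\sigma_{j-1},\sigma_{j+1})=(0,1)$ and $(1,0)$ the sum is respectively
\[
(\nu_j+\nu_{j-1}q^{-1}w_j)A,\qquad(\nu_{j-1}+\nu_j\,qw_j)B,
\]
where $A,B$ are monomials free of $w_j,\nu_{j-1},\nu_j$. By (\ref{act}), $\rho_j[\psi]$ multiplies these expressions by $e^{i\psi(q^{-1}w_j)}$ and $e^{-i\psi(qw_j)}$. This proves (i). At $\nu_{j-1}=\nu_j$, by (\ref{geo}), $D_j$ maps them to $-2\kappa_j\nu_j(1-q^{-1}w_j)A$ and $2\kappa_j\nu_j(1-qw_j)B$. This proves (ii).
\end{proof}

\section{Inhomogeneous quantum integrable chains}

\subsection{Inhomogeneous chiral Potts chain}

Take all $\nu_j=1$, and let the angles be $C^1$ functions of time. We make no ansatz for the local terms of the Hamiltonian.

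\begin{theorem}\label{t1}
Let $H(t)=\sum_jf_j(t,u_j)$, where the $f_j$ are arbitrary Hermitian polynomials without constant term. Then $\tau(\zeta)$ is conserved for all $\zeta$ if and only if $f_j=h_j$ for some real $J_j(t)$ and (\ref{AL}) holds.
\end{theorem}

\begin{proof}
First let $f_j=h_j$, and put
\[
\eta_j=\dot\phi_j-N(a_{j-1}-a_{j+1}).
\]
On functions of the angles, $\cD=\sum_j(D_j+\eta_j\partial_j)$. Part (ii) of the lemma therefore gives
\begin{equation}\label{master}
\cD\tau=\sum_\sigma\zeta^{|\partial\sigma|}W_\sigma
\Big[\frac{2i}{N}\sum_j\sigma_j\eta_j+2\sum_{j\in\partial\sigma}(\kappa_{j+1}-\kappa_j)\Big].
\end{equation}
This vanishes when (\ref{AL}) holds.

Conversely, suppose only that $\cD\tau_1=0$. A commutator with $f_j$ changes only the exponent of $u_j$, so each monomial in $\cD\tau_1$ is supported on at most two arcs. Multiplying $u_j$ or $u_j^nu_{j+1}$ by a nontrivial power of $\prod_mu_{2m}$ gives a monomial supported on at least $L/2-1$ arcs. The coefficients of $u_j$ and of $u_j^nu_{j+1}$ must therefore vanish separately.

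For $2\le n\le N-1$ the monomial $u_j^nu_{j+1}$ arises only from
\[
[f_j,(1+x_j)w_{j+1}]=(1+x_j)(\Delta_1f_j)\,w_{j+1}.
\]
Writing $\Delta_1f_j=\sum_{n=1}^{N-1}b_n(-x_j)^n$, we get $b_n=b_{n-1}$ for these $n$. By (\ref{geo}), $f_j$ has the form (\ref{h}), and Hermiticity makes $J_j$ real. Now (\ref{master}) applies. The arc $\{j\}$ gives $\eta_j=0$ and $\kappa_{j+1}=\kappa_{j-1}$, as the imaginary and real parts of the bracket. The arc $\{j,j+1\}$ gives $\kappa_j-\kappa_{j-1}+\kappa_{j+2}-\kappa_{j+1}=0$. Hence all $\kappa_j$ are equal.
\end{proof}

When $\kappa\neq0$ we can make $\kappa=1$ by changing the time variable. The model is then
\begin{equation}\label{model}
H(t)=\sum_j\hat h_j(\phi_j(t)),\qquad
\dot v_j=N(1+v_j^2)(v_{j-1}-v_{j+1}),\qquad v_j=\tan\phi_j .
\end{equation}
The second equation is the mKdV member of the Ablowitz--Ladik family \cite{AL}. It conserves $\prod_j(1+v_j^2)$, so all its real solutions are global. Thus every initial profile of the $L$ angles with $\cos\phi_j\neq0$ generates an integrable driven chain.

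The stationary solutions have period two in $j$. Up to multiplying the $u_j$ by $N$th roots of unity, they are the integrable chiral Potts chains of \cite{AMPTY}, whose connection with the six-vertex $R$-matrix was found in \cite{BS}. For recent work on static Volterra and chiral Potts chains see \cite{NTZ}.

\subsection{Classification by local operators}

Theorem \ref{t1} concerns one particular transfer matrix. It leaves open whether other couplings could be integrable for a different reason. We now settle this at the level of local operators.

Every operator commuting with $\prod_nX_n$ is a combination of monomials $\prod_ju_j^{n_j}$. The \emph{hull} of a monomial is the shortest arc containing all $j$ with $n_j\not\equiv0$, and its \emph{span} is the number of sites in the hull. Monomials of span at most $L/2-2$ are linearly independent, because two such hulls cannot cover all the even sites.

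For $2\le k\le L/2-3$, a \emph{partner of span $k$} is a combination $Q(t)$ of monomials of span at most $k$, with $C^1$ coefficients, such that span $k$ occurs at some time and
\begin{equation}\label{partner}
\partial_tQ+i[H,Q]\quad\text{contains only monomials of span at most one.}
\end{equation}
Every local invariant of span $k$ is a partner. So is a Hamiltonian for a second time $t'$, in the sense of the zero-curvature condition $\partial_tQ+i[H,Q]=\partial_{t'}H$ of \cite{SYCPS}.

\begin{theorem}\label{t2}
Let $H=\sum_jh_j$, where $J_j$ and $\phi_j$ are arbitrary real $C^1$ functions on a time interval and the $J_j$ vanish nowhere.

{\rm(a)} If $H$ has a partner of some span $2\le k\le L/2-3$, then (\ref{AL}) holds.

{\rm(b)} If (\ref{AL}) holds, then $\kappa$ vanishes either nowhere or identically. In the first case $H$ has a zero-curvature partner of every span $2\le k\le L/2-3$. In the second it has a conserved charge of span two.
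\end{theorem}

For $N=3$ every nonzero Hermitian term $g\,u_j+\bar g\,u_j^{-1}$ has the form (\ref{h}). The theorem therefore covers all chains
\[
H(t)=\sum_n\big(g_{2n-1}(t)X_n+g_{2n}(t)Z_n^{-1}Z_{n+1}+\text{h.c.}\big),\qquad g_j(t)\in\mathbb C\setminus\{0\}.
\]

To prove (a) we examine the two largest spans in (\ref{partner}), following Shiraishi \cite{Sh}. The reduction of all spans to the lowest one by nested commutators is due, for static spin chains, to Hokkyo \cite{H}. Here the time derivative enters at the second step and produces an equation of motion for the couplings.

\begin{proof}[Proof of (a)]
Order monomials from left to right along their hull. Let $\gamma_j(n)$ be the coefficient of $u_j^n$ in $h_j$, with $n$ taken mod $N$. Thus $\gamma_j(n)\ne0$ exactly when $n\not\equiv0$. Let $Q^{(j)}$ and $R^{(j)}$ be the parts of $Q$ with hulls $[j,j+k-1]$ and $[j,j+k-2]$.

\emph{Span $k+1$.} The terms of (\ref{partner}) with hull $[j,j+k]$ give $[h_j,Q^{(j+1)}]=[Q^{(j)},h_{j+k}]$. In coefficients,
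\begin{multline}\label{top}
\gamma_j(n_j)(1-\omega^{-n_jn_{j+1}})\,Q^{(j+1)}(n_{j+1},\dots,n_{j+k})\\
=Q^{(j)}(n_j,\dots,n_{j+k-1})\,(1-\omega^{-n_{j+k-1}n_{j+k}})\,\gamma_{j+k}(n_{j+k}),
\end{multline}
where a coefficient with a vanishing end exponent is read as zero. One solution is the nested commutator $P^{(j)}=[\cdots[h_j,h_{j+1}],\dots,h_{j+k-1}]$, whose coefficients are
\begin{equation}\label{P}
p_{j,k}(n)=\prod_{m=j}^{j+k-1}\gamma_m(n_m)\prod_{m=j}^{j+k-2}(1-\omega^{-n_mn_{m+1}}).
\end{equation}
Taking all exponents equal to $1$ in (\ref{top}) shows that $c(t)=Q^{(j)}(1,\dots,1)/p_{j,k}(1,\dots,1)$ is independent of $j$. Taking $n_{j+k}=1$ expresses any coefficient of $Q^{(j)}$ as a multiple of the coefficient of $Q^{(j+1)}$ obtained by dropping the first exponent and appending $1$. After $k$ such steps all exponents equal $1$. Applying this to the solution $Q^{(j)}-cP^{(j)}$ gives
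\[
Q^{(j)}=c(t)\,P^{(j)},\qquad c\not\equiv0 .
\]

\emph{Span $k$.} The terms with hull $[j,j+k-1]$ come from
\begin{equation}\label{next}
\partial_t(cP^{(j)})+ic\sum_{m=j}^{j+k-1}[h_m,P^{(j)}]+i[h_j,R^{(j+1)}]-i[R^{(j)},h_{j+k-1}].
\end{equation}
Fix a word $n\in\{1,-1\}^L$ on the whole ring. For each $j$, take the coefficient of $u_j^{n_j}\cdots u_{j+k-1}^{n_{j+k-1}}$ in (\ref{next}) and divide it by $p_{j,k}(n)\neq0$. Then sum over $j$. The last two terms of (\ref{next}) contribute $i(r_{j+1}-r_j)$, with $r_j=R^{(j)}(n)/p_{j,k-1}(n)$. They cancel in the sum, which eliminates the unknown $R^{(j)}$.

To evaluate the commutators $[h_m,P^{(j)}]$, define for $\epsilon,r=\pm1$
\[
\Gamma_m(\epsilon|r)=\frac{\text{coefficient of }u_m^\epsilon\text{ in }(\Delta_rh_m)^2}{\text{coefficient of }u_m^\epsilon\text{ in }\Delta_rh_m}.
\]
Fix all exponents except that of $u_m$, and put $l=n_{m-1}$, $r=n_{m+1}$. There are three cases.
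\begin{itemize}
\item If $m$ is the left end of the hull, $P^{(j)}$ depends on $u_m$ through the factor $\Delta_rh_m$. The commutator multiplies it by $\Delta_rh_m$, and the ratio of coefficients is $\Gamma_m(n_m|r)$.
\item If $m$ is the right end, the factor is $\Delta_lh_m$. It is multiplied by $-\Delta_lh_m$, and the ratio is $-\Gamma_m(n_m|l)$.
\item If $m$ is interior, the factor is $\Delta_l\Delta_rh_m$, and it is multiplied by $\Delta_rh_m-\Delta_lh_m$. Expanding both sides verifies the identity
\[
(\Delta_rh-\Delta_lh)\,\Delta_l\Delta_rh=\tfrac12\Delta_l\big((\Delta_rh)^2\big)-\tfrac12\Delta_r\big((\Delta_lh)^2\big).
\]
So the ratio is $\frac12\big(\Gamma_m(n_m|r)-\Gamma_m(n_m|l)\big)$.
\end{itemize}
Each site is a left end once, a right end once, and interior $k-2$ times. The sum over $j$ is therefore
\begin{equation}\label{sumrule}
L\dot c+kc\sum_m\Big\{\frac{\dot\gamma_m(n_m)}{\gamma_m(n_m)}
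+\frac i2\big(\Gamma_m(n_m|n_{m+1})-\Gamma_m(n_m|n_{m-1})\big)\Big\}=0 .
\end{equation}
The span enters only through the overall factor $k$.

In the square of $\sum_{n=1}^{N-1}(-x_m)^n$, the terms proportional to $u_m$ are the $N-2$ terms $(-x_m)^{N+1}$. By (\ref{geo}), $\Gamma_m(1|1)=-2i(N-2)J_me^{i\phi_m}$. Since $\Delta_rh_m$ is Hermitian, reversing $\epsilon$ conjugates $\Gamma_m$. Since $\Delta_{-r}h(u)=-(\Delta_rh)(\omega^ru)$, reversing $r$ changes its sign. Together with (\ref{h}) this gives
\[
\Gamma_m(\epsilon|r)=2(N-2)\,r\,(a_m-i\epsilon\kappa_m),\qquad
\frac{\dot\gamma_m(\epsilon)}{\gamma_m(\epsilon)}=\frac{\dot J_m}{J_m}-i\epsilon\,\frac{N-2}{N}\,\dot\phi_m .
\]
Equation (\ref{sumrule}) becomes
\[
L\dot c+kc\sum_m\frac{\dot J_m}{J_m}
+k(N-2)\,c\sum_m\Big\{(\kappa_m-\kappa_{m+1})\,n_mn_{m+1}-\frac iN\,\eta_m\,n_m\Big\}=0 .
\]
The functions $1$, $n_m$ and $n_mn_{m+1}$ on $\{1,-1\}^L$ are linearly independent. The constant term shows that $c$ is a constant multiple of $|\prod_mJ_m|^{-k/L}$, so $c$ never vanishes. The other terms then give $\kappa_m=\kappa_{m+1}$ and $\eta_m=0$, which is (\ref{AL}).
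\end{proof}

\begin{proof}[Proof of (b)]
On any interval where $\kappa\ne0$, (\ref{AL}) conserves $\prod_j\cos\phi_j$. Since $\kappa^L=\prod_jJ_j\cos\phi_j$ and the $J_j$ do not vanish, $\kappa$ cannot reach zero. This proves the alternative.

\emph{Braid relation.} We first work on the infinite chain, with all $\kappa_j=1$. Let $\mathcal A$ be the algebra of polynomials in the $w_j$ with coefficients rational in the $w_j^N$. Each element lies in a subalgebra that has no zero divisors and is finite-dimensional over a field. Hence every nonzero element is invertible. For a formal parameter $\lambda$ put
\[
e^{i\psi_\lambda(x)}=\frac{1+e^\lambda x}{e^\lambda+x},\qquad\psi_0=0,\qquad\rho_j(\lambda)=\exp D_j[\psi_\lambda].
\]
The series $\psi_\lambda$ is odd in $\lambda$. Its coefficients are rational in $x$, real on the unit circle, and singular only at $x=-1$. So $\rho_j(\lambda)$ is an automorphism of $\mathcal A[[\lambda]]$, and the coefficients of its $G$ and $\delta$ are regular for $\cos\phi_j\ne0$. By (\ref{geo}), $\rho_j(\lambda)=1+\frac\lambda2D_j+O(\lambda^2)$.

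We need the braid relation of Faddeev and Volkov \cite{FV} in the form
\begin{equation}\label{braid}
\rho_1(\lambda)\rho_2(\lambda+\mu)\rho_1(\mu)=\rho_2(\mu)\rho_1(\lambda+\mu)\rho_2(\lambda).
\end{equation}
To check it here, take $(\nu_0,\nu_1,\nu_2)=(1,e^\mu,e^{\lambda+\mu})$ and consider
\[
\sum_{\sigma_1,\sigma_2}W_\sigma\prod_{j=0}^2(\zeta\nu_j)^{|\sigma_{j+1}-\sigma_j|},
\]
where $\sigma_0,\sigma_3$ are fixed and $\sigma$ vanishes outside $\{0,1,2,3\}$. By part (i) of the lemma, both sides of (\ref{braid}) reverse the order of $\nu_0,\nu_1,\nu_2$ in this sum. They therefore agree on its coefficients in $\zeta$, and in particular on $w_0w_2$, $w_1w_3$ and
\[
F_1=\nu_0\nu_1w_1+\nu_1\nu_2w_2+q^{-1}\nu_0\nu_2w_1w_2,\qquad
F_2=(\nu_2+q^{-1}\nu_1w_2+q^{-2}\nu_0w_1w_2)\,w_3 .
\]
Since $\nu_2F_2+q^{-1}\nu_0\nu_1w_1w_3=(\nu_2^2+q^{-1}F_1)w_3$, they agree on $w_3$. It follows in turn that they agree on $w_1$, on $w_2$ (from $F_1$) and on $w_0$. The other generators are fixed by both sides, so (\ref{braid}) holds.

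\emph{The hierarchy.} Let $T_{a,b}=\rho_a\rho_{a+1}\cdots\rho_b$. Repeated use of (\ref{braid}) gives
\[
\rho_a(\lambda-\mu)\,T_{a+1,b+1}(\lambda)\,T_{a,b}(\mu)=T_{a+1,b+1}(\mu)\,T_{a,b}(\lambda)\,\rho_{b+1}(\lambda-\mu).
\]
To any fixed order in $\lambda,\mu$, only finitely many factors act nontrivially on a given element of $\mathcal A$. Hence $T=T_{-\infty,\infty}$ is well defined, and $T(\lambda)T(\mu)=T(\mu)T(\lambda)$. The derivations $\cK_k$ defined by
\[
T^{-1}\partial_\lambda T=\sum_jT_{j+1,\infty}^{-1}\,D_j[\partial_\lambda\psi_\lambda]\,T_{j+1,\infty}
=\sum_{k\ge1}2^{-k}\lambda^{k-1}\cK_k
\]
therefore commute. The $j$th term of $\cK_k$ is a sum of nested commutators of derivations (\ref{Drho}) at sites in $[j,j+k-1]$. The only one that reaches the last site is $[\cdots[D_j,D_{j+1}],\dots,D_{j+k-1}]$.

For vector fields $V,V'$ in the angles and operator functions $Y,Y'$,
\begin{equation}\label{bracket}
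[V+i\ad Y,\,V'+i\ad Y']=[V,V']+i\ad\big(VY'-V'Y+i[Y,Y']\big).
\end{equation}
Thus $\cK_k=V_k+i\ad Q_k$, where $V_k$ is a real vector field and $Q_k$ is Hermitian without constant term. The monomials of $Q_k$ have span at most $k$, and its part of span $k$ is $i^{k-1}\sum_jP^{(j)}\ne0$. In particular $Q_1=\sum_j\hat h_j$, and $V_1$ is the flow (\ref{model}).

Applying $[\cK_l,\cK_k]=0$ to the central elements $w_j^N$ gives $[V_l,V_k]=0$. The remaining term of (\ref{bracket}) then vanishes on every $u_j$. On the infinite chain each nonconstant monomial fails to commute with some $u_j$, so
\begin{equation}\label{flat}
V_lQ_k-V_kQ_l+i[Q_l,Q_k]=0 .
\end{equation}
For $l=1$ this is an identity between coefficients of monomials of span at most $k+1$. Evaluated on $L$-periodic angles, it holds on the ring for $k\le L/2-3$. If (\ref{AL}) holds with $\kappa\ne0$, then $H=\kappa Q_1$ and $\partial_t=\kappa V_1$ on functions of the angles. Therefore $\partial_tQ_k+i[H,Q_k]=\kappa V_kQ_1$. This is the derivative of $H$ along the flow $V_k$, and it has span at most one.

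The lowest partner comes from $\cK_2=\sum_j[D_j,D_{j+1}]$:
\begin{equation}\label{Q2}
\begin{aligned}
Q_2&=\sum_j\Big(i[\hat h_j,\hat h_{j+1}]+N(v_{j-1}+v_{j+1})\,\partial_j\hat h_j\Big),\\
V_2\phi_j&=N^2\big[(1+v_{j-1}^2)(v_{j-2}+v_j)-(1+v_{j+1}^2)(v_j+v_{j+2})\big].
\end{aligned}
\end{equation}

\emph{The case $\kappa\equiv0$.} Now $\cos\phi_j\equiv0$, so the angles are constant and $a_{j+1}(t)=a_{j-1}(t)$. This is the superintegrable chain \cite{GR} with two arbitrary amplitudes. Let $h_j'$ be the derivative of (\ref{h}) in $\phi_j$ at fixed $J_j$. The operator
\[
Q=\frac1{a_1a_2}\sum_j\big(i[h_j,h_{j+1}]+2Na_{j+1}h_j'\big)
\]
has span two and does not depend on time, since the amplitudes cancel.

Fix $t$, and consider the nearby static chain with the same $a_j$ and a small $\kappa\neq0$. Its $v_j=a_j/\kappa$ have period two, so $V_1$ and $V_2$ vanish there, and (\ref{flat}) gives $[H,Q_2]=0$. For this chain (\ref{Q2}) reads $\kappa^2Q_2=a_1a_2(Q+2NH/\kappa)$, so $[H,Q]=0$. Letting $\kappa\to0$ shows that $Q$ is conserved.
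\end{proof}

\subsection{Variable mass lattice sine-Gordon model}

Now take $\nu_{2n}=1$ and $\nu_{2n-1}=m_n$, with arbitrary constants $m_n>0$. The product $\xi^{-1}\cL_{2n-1}\cL_{2n}$ has the form (\ref{anc}) with all four Casimirs nonzero:
\[
S^3=s_{2n-1}+s_{2n},\qquad c_1^+=c_2^+=1,\qquad c_1^-=m_nC_n,\qquad c_2^-=m_nC_n^{-1}.
\]
Here $C_n=q^{S^3}e^{i(p_{2n-1}-p_{2n})}$ commutes with the four entries. For equal $m_n$ this alternating chain is the lattice sine-Gordon model \cite{FV,BBR}. We let its mass parameter vary freely from cell to cell.

Put $j=2n-1$ and define
\begin{equation}\label{E}
\Lambda_n=\cos(\phi_j+\phi_{j+1})+m_n^N\cos(\phi_j-\phi_{j+1}),\qquad\cE=-\sum_n\log|\Lambda_n| .
\end{equation}
If $m_n=1$, set $H_n=\hat h_j+\hat h_{j+1}$. If $m_n\ne1$, let $G$ and $\delta$ be given by (\ref{split}) with
\[
e^{i\psi(x)}=\frac{m_n+\mu x}{\mu+m_nx}.
\]
On each eigenvalue of $x_j$ we choose $\psi$ continuous in $\phi_j\in\mathbb R$ and in $\mu$ near $1$. Then set
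\begin{equation}\label{Hn}
H_n=\Big[e^{iG}\,\hat h_{j+1}(\phi_{j+1}+\delta)\,e^{-iG}+N\tan(\phi_{j+1}+\delta)\,\partial_jG+2\,\partial_\mu G\Big]_{\mu=1}.
\end{equation}
This operator is Hermitian and acts only on the spins $n$ and $n+1$.

\begin{theorem}\label{t3}
For arbitrary masses $m_n>0$ and any initial angles with all $\Lambda_n\neq0$, the equations
\begin{equation}\label{sg}
\dot\phi_k=N(\partial_{k-1}\cE-\partial_{k+1}\cE)
\end{equation}
have a global solution. Along it, $H(t)=\sum_nH_n$ conserves the commuting family $\tau(\zeta)$.
\end{theorem}

\begin{proof}
Equations (\ref{sg}) conserve $\cE$, and $|\Lambda_n|\le1+m_n^N$. So each $\Lambda_n$ stays away from zero and the solution is global.

Fix a cell with $m_n\ne1$, and temporarily put $\nu_{j-1}=\mu$. By part (i) of the lemma, $\tau=\rho\tilde\tau$, where $\rho=\rho_j[\psi]$ and $\tilde\tau$ has $(\nu_{j-1},\nu_j)=(m_n,\mu)$. At $\mu=1$, differentiation in $\mu$ and part (ii) of the lemma with $\kappa_{j+1}=1$ give
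\[
E_{j-1}\tau=(\partial_\mu\rho)\tilde\tau+\rho E_j\tilde\tau,\qquad
D_{j+1}\tilde\tau=2(E_j-E_{j+1})\tilde\tau .
\]
Consequently
\begin{equation}\label{cell}
\cD_n\tau=2(E_{2n-2}-E_{2n})\tau,\qquad
\cD_n=\rho D_{j+1}\rho^{-1}+2(\partial_\mu\rho)\rho^{-1}.
\end{equation}
From (\ref{Drho}),
\begin{align*}
\rho\,\partial_j\,\rho^{-1}&=\partial_j-i\ad(\partial_jG)-(\partial_j\delta)(\partial_{j+1}-\partial_{j-1}),\\
(\partial_\mu\rho)\rho^{-1}&=i\ad(\partial_\mu G)+(\partial_\mu\delta)(\partial_{j+1}-\partial_{j-1}).
\end{align*}
With $\theta=\tan(\phi_{j+1}+\delta)$ it follows that
\[
\cD_n=i\ad H_n+N\theta\,(\partial_{j+2}-\partial_j)+(N\theta\,\partial_j\delta+2\partial_\mu\delta)(\partial_{j+1}-\partial_{j-1}).
\]

It remains to identify the vector field. Multiplying the values of $e^{i\psi}$ on the spectrum of $x_j$ gives $e^{2i\delta}=z/\bar z$, where $z=\mu^Ne^{i\phi_j}+m_n^Ne^{-i\phi_j}$. At $\mu=1$ we obtain
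\[
|\Lambda_n|=|z|\,|\cos(\phi_{j+1}+\delta)|,\qquad
2\partial_\mu\delta=2N\operatorname{Im}(e^{i\phi_j}/z)=-N\partial_j\log|z| .
\]
Thus $H_n$ is regular for $\Lambda_n\ne0$, and
\begin{equation}\label{cell2}
\cD_n=i\ad H_n+N\sum_{k=2n-1}^{2n}(\partial_k\cE)(\partial_{k+1}-\partial_{k-1}).
\end{equation}
For $m_n=1$, the first equation of (\ref{cell}) and equation (\ref{cell2}) hold with $\cD_n=D_j+D_{j+1}$ and $\kappa_j=\kappa_{j+1}=1$. Along a solution of (\ref{sg}) we therefore have $\cD=\sum_n\cD_n$. The right-hand sides of (\ref{cell}) sum to zero, which proves (\ref{cons}).
\end{proof}

\subsection{Wave functions and moving impurities}

In the models (\ref{model}) and (\ref{Hn}) the invariants determine the quantum evolution. For almost all initial angles, $\tau_1$ has simple spectrum. To see this, note that the discriminant of its characteristic polynomial is a polynomial in the variables $y_j=e^{2i\phi_j/N}$. At $y_{2n}=0$ one has
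\[
\tau_1=-\sum_n\nu_{2n-2}\,\nu_{2n-1}\,y_{2n-1}X_n ,
\]
which has simple spectrum for generic $y_{2n-1}$. So the discriminant is a nonzero polynomial, and it vanishes only on a null set of angles.

By (\ref{cons}) the spectrum of $\tau_1$ is constant, and the evolution carries eigenvectors to eigenvectors. If $\chi(t)$ runs over smooth normalised eigenvectors of the explicit matrix $\tau_1(\phi(t))$, then
\[
\Psi(t)=\chi(t)\exp\Big(-\int_0^t\langle\chi,(\partial_{t'}+iH)\chi\rangle\,dt'\Big)
\]
is a basis of solutions of the Schr\"odinger equation, as in the method of Lewis and Riesenfeld \cite{LR}. The driven problem reduces to the spectral problem for the transfer matrix and one quadrature.

As an example, let $K$ be the quarter period of the Jacobi functions of any modulus in $(0,1)$, and put $\beta=2K/L$. The addition formula for $\dn$ shows that
\begin{equation}\label{wave}
v_j(t)=\frac{\sn\beta}{\cn\beta}\,\dn\Big(\beta j-2N\frac{\sn\beta}{\cn\beta}\,t\Big)
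\end{equation}
solves (\ref{model}). It also gives $(1+v_j^2)(v_{j-1}+v_{j+1})=bv_j$, with $b=2\dn\beta/\cn^2\beta$. By (\ref{Q2}), $V_2=NbV_1$ along this solution. Hence, by (\ref{flat}), the strictly local operator $Q_2-NbH$ is conserved.

The Hamiltonian is periodic in time and describes an impurity circulating round the ring. For $L\to\infty$ at fixed $\beta$ its profile becomes the soliton $v_j=\sinh\beta/\cosh(\beta j-2Nt\sinh\beta)$, moving through the uniform non-chiral chain $\phi_j=0$.

\section{Concluding remarks}

We have added the conservation law (\ref{cons}) to the Casimir scheme of \cite{K} and solved the resulting conditions for the cyclic Volterra realisation. The initial spatial profile of the Casimir eigenvalues remains free, while their time dependence is fixed by a classical soliton equation. The same equation follows from the existence of one local partner. Thus, apart from the superintegrable case, a driven chiral Potts chain has partners of every admissible span or of none. The construction also gives a nearest-neighbour Hamiltonian for the lattice sine-Gordon model with an arbitrary mass profile.

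The classification has two restrictions. Partners are taken to respect the $\mathbb Z_N$ symmetry. For $N\ge4$, Theorem \ref{t2} concerns the family (\ref{h}), which Theorem \ref{t1} singles out but which does not contain every clock chain. All our results are for finite lattices or formal local identities, and we make no claim about a continuum limit.

\end{document}
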